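\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Cr}{C^*_{\rm r}(\Sigma)}

\begin{document}

\title{A short proof of the Gelfand-Raikov theorem\\ for C$^*$-dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
B\'edos and Conti proved that the positive definite maps of a unital discrete twisted C$^*$-dynamical system are the diagonal coefficients of its equivariant representations, and also the completely positive multipliers of its full or reduced crossed product. We obtain all of this from a single Hilbert space dilation. The equivariant Hilbert module turns out to be a space of operators already present in that dilation, and each of its axioms is checked in one line. The proof uses no completion or tensor product of Hilbert modules, no absorption principle and no manipulation of the cocycle identity.
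\end{abstract}

\section{Introduction}

Positive definite functions on a group are diagonal coefficients of unitary representations, by the theorem of Gelfand and Raikov \cite{GR}. Completely positive maps on a unital C$^*$-algebra are diagonal coefficients of representations on Hilbert modules, by a theorem of Paschke \cite{Pas}. B\'edos and Conti \cite[Theorem 4.5]{BC} found a common generalization for a unital discrete twisted C$^*$-dynamical system $\Sigma=(A,G,\alpha,\sigma)$: every $\Sigma$-positive definite map $T:G\times A\to A$ is a diagonal coefficient of an essentially unique cyclic equivariant representation. They also showed that these maps are exactly the completely positive multipliers of the full, or of the reduced, crossed product \cite[Corollary 4.4]{BC}. This is the central result about the Fourier-Stieltjes algebra $B(\Sigma)$.

The proof in \cite{BC} puts an $A$-valued semi-inner product on the free module over $G\times A$ and lets $A$ and $G$ act on its generators. Several pages of calculation, much of it with $\sigma$, show that these actions pass to the completion and are equivariant. The statements on multipliers need two more tools: the tensor product of an equivariant with a covariant representation, and a version of Fell's absorption principle from \cite{BC15}. Buss, Kwa\'sniewski, McKee and Skalski \cite{BKMS} extended the theorem to twisted groupoid actions, again by combining a Hilbert module dilation with induction and absorption. For trivial $\sigma$, McKee, Skalski, Todorov and Turowska \cite{MSTT} obtained the part about reduced multipliers by transference to Schur multipliers.

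The shortest route we know through existing results starts with the Stinespring theorem for Fell bundles of Buss, Ferraro and Sehnem \cite[Theorem A.6]{BFS}, which turns $T$ into a completely positive map $V^*\pi(\cdot)V$ on the full crossed product. Following \cite[Subsection 4.1]{BC}, one then applies the KSGNS construction to this map, localizes the resulting module over $A$, and extends both actions to the localization. This takes three completions. Our observation is that the last two are superfluous. If $u_g$ are the canonical unitaries of the crossed product, then the operators
$$\pi(au_g)\,V\,(bu_g)^*\qquad (a,b\in A,\ g\in G)$$
have as closed span a Hilbert $A$-module, simply because the multiplier preserves degrees. This is the module we are looking for, and its cyclic vector is $V$ itself.

The individual ingredients have clear precedents. Lemma \ref{dil} is a special case of \cite[Theorem A.6]{BFS}. We prove it in full by Stinespring's method \cite{St}, getting boundedness from unitaries as in Naimark's dilation theorem (see \cite[Chapter 4]{Pau}). Realizing a Hilbert module as a space of operators inside a dilation is an idea found in the work of Murphy \cite{Mu} and Skeide \cite{Sk}. Letting $G$ act by conjugation is taken from \cite[Subsection 4.1 and Section 5]{BC}. Our passage from the full to the reduced algebra adapts to positive maps a familiar argument for homomorphisms of graded algebras, cf.\ \cite{Ex}. Positive definite maps between Fell bundles are studied further in \cite{BC25,BCa,BF}. We have not compared our proofs with those given there, and we do not treat Fell bundles or groupoids.

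Section 2 fixes the definitions. In subsection 3.1 we express positive definiteness inside the crossed product and construct the dilation. Subsection 3.2 proves the Gelfand-Raikov theorem, including cyclicity and uniqueness. In subsection 3.3 we deduce the characterization by multipliers, and also recover the contractive embedding of $B(\Sigma)$ into the completely bounded multipliers.

Homomorphisms and representations are unital and $*$-preserving, and inner products are linear in the second variable. We write $\cL(X)$ for the adjointable operators on a right Hilbert module $X$, and $\cB(\cH,\cK)$ for the bounded operators between Hilbert spaces. We use freely that a Gram matrix $[\langle x_i,x_j\rangle]$ in a Hilbert $A$-module is positive in $M_n(A)$ \cite[Lemma 4.2]{La}. We also use that, for a representation $\pi$, the map $V^*\pi(\cdot)W$ has completely bounded norm at most $\|V\|\|W\|$ and is completely positive when $V=W$ \cite{Pau}.

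\section{Preliminaries}

\subsection{Twisted crossed products}

Let $A$ be a unital C$^*$-algebra and $G$ a discrete group with identity $e$. The system $\Sigma=(A,G,\alpha,\sigma)$ is given by automorphisms $\alpha_g$ of $A$ and unitaries $\sigma(g,h)\in A$ with $\sigma(g,e)=\sigma(e,g)=1$ and
\begin{equation}\label{twist}
\alpha_g\alpha_h={\rm Ad}(\sigma(g,h))\,\alpha_{gh},\qquad
\sigma(g,h)\sigma(gh,k)=\alpha_g(\sigma(h,k))\sigma(g,hk).
\end{equation}
The full crossed product $C^*(\Sigma)$ is the universal C$^*$-algebra generated by a unital copy of $A$ and unitaries $u_g$, $g\in G$, subject to
\begin{equation}\label{cov}
u_g\,a=\alpha_g(a)\,u_g,\qquad u_gu_h=\sigma(g,h)\,u_{gh}.
\end{equation}
We call $au_g$ a \emph{monomial of degree} $g$. By \eqref{cov}, multiplying monomials multiplies their degrees, taking the adjoint inverts the degree, and the monomials of degree $e$ are the elements of $A$. We need two facts that come with the construction of crossed products (see \cite{PR} or \cite[Subsection 2.1]{BC}).
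\begin{itemize}
\item[(C1)] The subspaces $Au_g$ are linearly independent. Their sum $C_c(\Sigma)$ is a dense $*$-subalgebra, whose representations by bounded Hilbert space operators extend to $C^*(\Sigma)$.
\item[(C2)] The reduced crossed product $\Cr$ contains $A$, and there is a surjective homomorphism $\Lambda:C^*(\Sigma)\to\Cr$ which is the identity on $A$. There is a faithful conditional expectation $E:\Cr\to A$ with $E\Lambda\big(\sum_g a_gu_g\big)=a_e$.
\end{itemize}

\begin{remark}
No lengthy calculation lies behind these facts. Take $A\subset\cB(\cH_0)$, and define operators on $\ell^2(G,\cH_0)$ by
$$(a\xi)(k)=\alpha_k(a)\xi(k),\qquad(\lambda_g\xi)(k)=\sigma(k,g)\,\xi(kg).$$
For them, the relations \eqref{cov} are just the identities \eqref{twist}. This defines $\Lambda$. The $(e,g)$ matrix entry of $\sum_h a_h\lambda_h$ is $a_g$, which gives the independence in (C1); the rest of (C1) follows from the definition of $C^*(\Sigma)$. Let $E(z)$ be the $(e,e)$ entry of $z\in\Cr$. The $(k,k)$ entry is then $\alpha_k(E(z))$, and a positive operator with zero diagonal vanishes, so $E$ is faithful. Since (C2) forces $\ker\Lambda=\{z\mid E\Lambda(z^*z)=0\}$, the choice of model for $\Cr$ is immaterial.
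\end{remark}

From now on we regard $C^*(\Sigma)$ as a unital C$^*$-subalgebra of $\cB(\cH)$ for some Hilbert space $\cH$.

\subsection{Equivariant representations and their coefficients}

Let $X$ be a Hilbert $A$-module. An \emph{equivariant representation} $(\rho,v)$ of $\Sigma$ on $X$ consists of a representation $\rho:A\to\cL(X)$ and bounded invertible $\mathbb{C}$-linear maps $v(g):X\to X$ such that
\begin{itemize}
\item[(i)] $v(g)\rho(a)=\rho(\alpha_g(a))\,v(g)$,
\item[(ii)] $v(g)v(h)y=\big(\rho(\sigma(g,h))\,v(gh)y\big)\cdot\sigma(g,h)^*$,
\item[(iii)] $\langle v(g)y,v(g)z\rangle=\alpha_g(\langle y,z\rangle)$,
\item[(iv)] $v(g)(y\cdot a)=(v(g)y)\cdot\alpha_g(a)$
\end{itemize}
for $g,h\in G$, $a\in A$ and $y,z\in X$. By (ii), $v(e)$ is the identity. A vector $x$ is \emph{cyclic} if the vectors $(\rho(a)v(g)x)\cdot b$, with $a,b\in A$ and $g\in G$, span a dense subspace of $X$.

Write $L(\Sigma)$ for the space of maps $T:G\times A\to A$ for which each $T_g=T(g,\cdot)$ is linear. The \emph{Fourier-Stieltjes algebra} $B(\Sigma)$ is the set of all \emph{coefficients}
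$$T_{\rho,v,x,y}(g,a)=\langle x,\rho(a)v(g)y\rangle\qquad(x,y\in X)$$
of equivariant representations. Taking direct sums shows that it is a subspace of $L(\Sigma)$. The norm of $T\in B(\Sigma)$ is the infimum of $\|x\|\|y\|$ over all such expressions for $T$.

\section{Positive definiteness and multipliers}

\subsection{Positive definiteness}

\begin{definition}[\cite{BC}]\label{pd}
For $T\in L(\Sigma)$, $g,h\in G$ and $a,b\in A$, put
$$\kappa_T(g,a;h,b)=\alpha_g\Big(T_{g^{-1}h}\big(\alpha_g^{-1}(a^*b\,\sigma(g,g^{-1}h)^*)\big)\Big)\,\sigma(g,g^{-1}h).$$
The map $T$ is \emph{$\Sigma$-positive definite} if $[\kappa_T(g_i,a_i;g_j,a_j)]\geq0$ in $M_n(A)$ for every finite family $(g_1,a_1),\dots,(g_n,a_n)$ in $G\times A$.
\end{definition}

No continuity of the maps $T_g$ is assumed. To $T\in L(\Sigma)$ we attach the degree-preserving linear map
$$\phi_T:C_c(\Sigma)\to C_c(\Sigma),\qquad\phi_T(au_g)=T_g(a)\,u_g.$$

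\begin{lemma}\label{kernel}
For every $T\in L(\Sigma)$ we have
\begin{equation}\label{k1}
\kappa_T(g,a;h,b)=u_g\,\phi_T\big((au_g)^*(bu_h)\big)\,u_h^*.
\end{equation}
If $T=T_{\rho,v,x,y}$, we also have
\begin{equation}\label{k2}
\kappa_T(g,a;h,b)=\big\langle\rho(a)v(g)x,\ \rho(b)v(h)y\big\rangle.
\end{equation}
\end{lemma}

\begin{proof}
Put $k=g^{-1}h$, $w=\sigma(g,k)$ and $c=\alpha_g^{-1}(a^*bw^*)$, so that the left-hand side is $\alpha_g(T_k(c))\,w$. By \eqref{cov}, $u_g\,c\,u_k=a^*b\,u_h$, that is, $(au_g)^*(bu_h)=cu_k$. The right-hand side of \eqref{k1} is therefore $u_gT_k(c)u_ku_h^*=\alpha_g(T_k(c))\,w$.

In the same way, (i) and (ii) give $v(g)\rho(c)v(k)y=(\rho(a^*b)v(h)y)\cdot w^*$. Taking the inner product with $v(g)x$ and using (iii), we get $\alpha_g(T_k(c))=\langle v(g)x,\rho(a^*b)v(h)y\rangle\,w^*$, which is \eqref{k2}.
\end{proof}

For a linear map $\phi$ from $C_c(\Sigma)$ into a C$^*$-algebra, consider the condition
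\begin{equation}\label{P}
[\phi(s_i^*s_j)]\geq0\quad\text{for every finite family of monomials }s_1,\dots,s_n.\tag{P}
\end{equation}
With $s_i=a_iu_{g_i}$, formula \eqref{k1} says that the matrix in Definition \ref{pd} is the conjugate of $[\phi_T(s_i^*s_j)]$ by the unitary ${\rm diag}(u_{g_1},\dots,u_{g_n})$. Applying $\Lambda$ to this identity leaves the former matrix unchanged. Hence
\begin{equation}\label{iff}
T\text{ is $\Sigma$-positive definite}\iff\phi_T\text{ satisfies \eqref{P}}\iff\Lambda\phi_T\text{ satisfies \eqref{P}}.
\end{equation}

\begin{lemma}\label{dil}
Let $\cH'$ be a Hilbert space and $\phi:C_c(\Sigma)\to\cB(\cH')$ a linear map satisfying \eqref{P}. There are a representation $\pi$ of $C^*(\Sigma)$ on a Hilbert space $\cK$ and $V\in\cB(\cH',\cK)$ such that $\phi(f)=V^*\pi(f)V$ for all $f\in C_c(\Sigma)$.
\end{lemma}

\begin{proof}
On the algebraic tensor product $C_c(\Sigma)\otimes\cH'$, define a sesquilinear form by
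$$\langle f\otimes\xi,f'\otimes\eta\rangle=\langle\xi,\phi(f^*f')\eta\rangle.$$
Every tensor can be written as $\sum_i s_i\otimes\xi_i$ with monomials $s_i$, so the form is positive semidefinite by \eqref{P}. Let $\cK$ be the Hausdorff completion.

Left multiplication by $f$ on the first factor has left multiplication by $f^*$ as a formal adjoint, so it is isometric when $f$ is unitary. As $A$ is spanned by its unitaries, $C_c(\Sigma)$ is spanned by unitary monomials. Thus every $f$ induces a bounded operator $\pi(f)$ on $\cK$, and the representation $\pi$ extends to $C^*(\Sigma)$ by (C1). Let $V\xi$ be the class of $1\otimes\xi$. Then $\|V\xi\|^2=\langle\xi,\phi(1)\xi\rangle$, so $V$ is bounded, and $\langle V\xi,\pi(f)V\eta\rangle=\langle\xi,\phi(f)\eta\rangle$.
\end{proof}

\subsection{The Gelfand-Raikov theorem}

\begin{theorem}[B\'edos-Conti]\label{main}
Every $\Sigma$-positive definite $T\in L(\Sigma)$ equals $T_{\rho,v,x,x}$ for some equivariant representation $(\rho,v)$ on a Hilbert $A$-module $X$ and some cyclic vector $x\in X$.

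If $(\rho',v',x')$ is another such triple, on a module $X'$, then there is a unitary $U:X\to X'$ with $Ux=x'$, $U\rho(a)=\rho'(a)U$ and $Uv(g)=v'(g)U$ for all $a\in A$ and $g\in G$.
\end{theorem}

\begin{proof}
\emph{Existence.} By \eqref{iff} and Lemma \ref{dil}, we can write $\phi_T=V^*\pi(\cdot)V$ on $C_c(\Sigma)$, with $V\in\cB(\cH,\cK)$. Taking the closure in operator norm, set
$$X=\overline{\rm Span}\,\big\{\pi(s)Vt^*\mid s,t\text{ monomials of the same degree}\big\}\subset\cB(\cH,\cK).$$
If $s,t$ have degree $g$ and $s',t'$ have degree $h$, then
$$\big(\pi(s)Vt^*\big)^*\big(\pi(s')V{t'}^*\big)=t\,\phi_T(s^*s')\,{t'}^*$$
is a monomial of degree $g(g^{-1}h)h^{-1}=e$. Hence $X^*X\subset A$. Moreover $\pi(p)Xq^*\subset X$ for monomials $p,q$ of the same degree, since this operation replaces $(s,t)$ by $(ps,qt)$. So for $y,z\in X$ we may define
$$y\cdot a=ya,\qquad\langle y,z\rangle=y^*z,\qquad\rho(a)y=\pi(a)y,\qquad v(g)y=\pi(u_g)\,y\,u_g^*.$$
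The norm $\|y^*y\|^{1/2}$ is the operator norm, so $X$ is a Hilbert $A$-module. The map $\rho(a)$ has adjoint $\rho(a^*)$, so $\rho$ is a representation. The map $v(g)$ is an isometry with inverse $y\mapsto\pi(u_g^*)yu_g$. Properties (i)--(iv) are read off from \eqref{cov}:
\begin{align*}
v(g)\rho(a)y&=\pi(u_ga)\,y\,u_g^*=\pi(\alpha_g(a))\,v(g)y,\\
v(g)v(h)y&=\pi(u_gu_h)\,y\,(u_gu_h)^*=\pi(\sigma(g,h))\,(v(gh)y)\,\sigma(g,h)^*,\\
(v(g)y)^*(v(g)z)&=u_g\,y^*z\,u_g^*=\alpha_g(y^*z),\\
v(g)(ya)&=\pi(u_g)\,y\,a\,u_g^*=(v(g)y)\,\alpha_g(a).
\end{align*}
Take $x=V\in X$. The vectors $(\rho(a)v(g)x)\cdot b^*=\pi(au_g)V(bu_g)^*$ are exactly the generators of $X$, so $x$ is cyclic. Finally,
$$\langle x,\rho(a)v(g)x\rangle=V^*\pi(au_g)Vu_g^*=\phi_T(au_g)\,u_g^*=T_g(a).$$

\emph{Uniqueness.} Put $x_{g,a}=\rho(a)v(g)x$ and $x'_{g,a}=\rho'(a)v'(g)x'$. By \eqref{k2}, these two families have the same inner products. So $\sum_i x_{g_i,a_i}\cdot b_i\mapsto\sum_i x'_{g_i,a_i}\cdot b_i$ is well defined and preserves inner products. By cyclicity it extends to a unitary $U:X\to X'$, which sends $x=x_{e,1}$ to $x'$. By (i), (ii) and (iv),
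$$\rho(c)(x_{h,a}\cdot b)=x_{h,ca}\cdot b,\qquad
v(g)(x_{h,a}\cdot b)=x_{gh,\,\alpha_g(a)\sigma(g,h)}\cdot\sigma(g,h)^*\alpha_g(b).$$
The same formulas hold in $X'$, so $U$ intertwines $\rho$ with $\rho'$ and $v$ with $v'$.
\end{proof}

\subsection{Multipliers}

A map $T\in L(\Sigma)$ is a \emph{full multiplier} if $\phi_T$ extends to a bounded map $\Phi_T$ on $C^*(\Sigma)$. It is a \emph{reduced multiplier} if there is a bounded linear map $M_T$ on $\Cr$ with $M_T\Lambda=\Lambda\phi_T$ on $C_c(\Sigma)$.

\begin{corollary}[B\'edos-Conti]\label{four}
For $T\in L(\Sigma)$, these four conditions are equivalent:
\begin{itemize}
\item[$a)$] $T$ is a diagonal coefficient $T_{\rho,v,x,x}$ of an equivariant representation;
\item[$b)$] $T$ is $\Sigma$-positive definite;
\item[$c)$] $T$ is a full multiplier and $\Phi_T$ is completely positive;
\item[$d)$] $T$ is a reduced multiplier and $M_T$ is completely positive.
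\end{itemize}
\end{corollary}

\begin{proof}
$a)\Leftrightarrow b)$: If $a)$ holds, the matrices in Definition \ref{pd} are Gram matrices by \eqref{k2}. The converse is Theorem \ref{main}.

$b)\Rightarrow c)$: The map $V^*\pi(\cdot)V$ used above is completely positive and extends $\phi_T$. By continuity, its range lies in $C^*(\Sigma)$.

$c)\Rightarrow d)$: We have $E\Lambda\Phi_T=\Phi_TE\Lambda$, because both maps are bounded and send $\sum_g a_gu_g$ to $T_e(a_e)$. Let $z\in\ker\Lambda$ be positive. Then $\Lambda\Phi_T(z)$ is positive and $E\Lambda\Phi_T(z)=\Phi_TE\Lambda(z)=0$, so $\Lambda\Phi_T(z)=0$ by faithfulness of $E$. The ideal $\ker\Lambda$ is spanned by its positive elements, so it is invariant under $\Phi_T$. Thus $\Phi_T$ induces a bounded map $M_T$ on the quotient $\Cr$. This map is completely positive, since positive matrices over $\Cr$ lift to positive matrices over $C^*(\Sigma)$.

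$d)\Rightarrow b)$: For monomials $s_i$ we have $[\Lambda\phi_T(s_i^*s_j)]=[M_T(\Lambda(s_i)^*\Lambda(s_j))]\geq0$. Now use \eqref{iff}.
\end{proof}

The same two lemmas give the embedding theorems of \cite{BC15} and \cite{BC}.

\begin{corollary}\label{cb}
The $\Sigma$-positive definite maps span $B(\Sigma)$. Every $T\in B(\Sigma)$ is both a full and a reduced multiplier, and
$$\|M_T\|_{\rm cb}\leq\|\Phi_T\|_{\rm cb}\leq\|T\|.$$
If $T=T_{\rho,v,x,x}$, all three numbers equal $\|x\|^2$.
\end{corollary}

\begin{proof}
By polarization, every coefficient is a linear combination of diagonal ones. Corollary \ref{four} then gives the first assertion, and shows that $\Phi_T$ and $M_T$ exist, with $M_T\Lambda=\Lambda\Phi_T$. Since $\Lambda$ is a quotient map at every matrix level, $\|M_T\|_{\rm cb}\leq\|\Phi_T\|_{\rm cb}$.

Write $T=T_{\rho,v,x_1,x_2}$. For $k,l\in\{1,2\}$, let $\phi_{kl}$ be the map on $C_c(\Sigma)$ attached to $T_{\rho,v,x_k,x_l}$. For $s_i=a_iu_{g_i}$, Lemma \ref{kernel} gives
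$$\phi_{kl}(s_i^*s_j)=u_{g_i}^*\,\big\langle\rho(a_i)v(g_i)x_k,\ \rho(a_j)v(g_j)x_l\big\rangle\,u_{g_j}.$$
The matrix with these entries, with rows $(i,k)$ and columns $(j,l)$, is unitarily conjugate to a Gram matrix. So $[\phi_{kl}]:C_c(\Sigma)\to\cB(\cH\oplus\cH)$ satisfies \eqref{P}. Apply Lemma \ref{dil}, and let $V_1,V_2$ be the restrictions of $V$ to the two summands. Then $\Phi_T=V_1^*\pi(\cdot)V_2$ and $V_k^*V_k=\phi_{kk}(1)=\langle x_k,x_k\rangle$. Hence $\|\Phi_T\|_{\rm cb}\leq\|x_1\|\|x_2\|$, and taking the infimum gives $\|\Phi_T\|_{\rm cb}\leq\|T\|$.

If $T=T_{\rho,v,x,x}$, then $\|T\|\leq\|x\|^2=\|M_T(1)\|\leq\|M_T\|_{\rm cb}$, so equality holds throughout.
\end{proof}

\end{document}
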